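# Sampled Control of Timed Automata with an Unknown Sampling Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digital controller wakes up $k$ times per time unit. It learns which events have occurred since it last woke up, but not when, and it may answer with an action. Its environment acts in dense time. The *sampled control problem* asks whether, for a specification given by a timed automaton, a correct digital controller exists for some $k$. We show that this problem is decidable whenever each event determines the clocks it resets. It is EXPTIME-complete for timed parity games in which the controller is told the edges taken, and 2EXPTIME-complete when locations may be hidden. A suitable rate and a finite-state controller can be computed. It follows that one can also decide whether some periodic digital clock lets an observer tell two arbitrary timed automata apart. The control problem becomes undecidable if resets are hidden, or if the environment is sampled together with the controller.

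## 1. Introduction

A strategy in a timed game may read clocks with infinite precision and may place its actions ever closer to each other. A program driven by a hardware clock can do neither. Whoever has to write such a program wants to know whether *some* clock is fast enough, and which one.

Abdulla, Krcal and Yi [AKY10] answered this question for closed systems. They proved that one can decide whether some sampling rate preserves the untimed language of a timed automaton. In their problem all events lie on the sampling grid, and the sampled run is chosen with the whole word in view. A controller has to decide on line. The events it responds to occur at arbitrary real times, which it cannot measure.

Control with an unknown sampling rate was studied by Cassez, Henzinger and Raskin [CHR02], who proved their version undecidable. In their semantics the plant moves in lockstep with the sampling clock and can therefore count its ticks. The semantics of [KP05, AKY10] has no such coupling, since a tick at which nothing happens leaves no mark on the system. We study control in this setting. The environment moves in dense time, and both the sensing and the actions of the controller are digital.

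We show that the problem is decidable for all parity objectives and any number of clocks. Guards may be strict or punctual, and the location may be hidden from the controller. The only assumption is that each event determines which clocks it resets. Without this assumption the problem is undecidable.

For each fixed rate the problem is a finite game, so the difficulty is to bound the rate. Regions alone do not give a bound. They do not record how many ticks lie between the fractional parts of two clocks, and the environment can change these numbers at will, even one tick at a time.

We let the controller choose its wake-up times as the play proceeds, under one rule. For every clock, it remembers the two consecutive wake-up times that enclose the last reset. In later time units it must wake up at the same two fractional parts, and never between them. Under this rule, any timing of the environment's events can be carried over from one choice of wake-up times to another. The real-valued moves of the environment thus disappear from the game. What remains is to fit the wake-up times on a finite grid, which is a boundedness question for counters with increments and copying.

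**Related work.** Control at a given sampling rate is decidable [HK99]. Timed control against nondeterministic specifications or under partial observation is decidable when the clocks and constants of the controller are fixed, and undecidable otherwise [DM02, BDMP03]. Robust control with an unknown perturbation [SBMR13, ORS14] is a different problem: there the controller reads clock values exactly, and an adversary disturbs its delays.

Altisen, Cassez and Tripakis [ACT06] raise the question of fault diagnosis with an unknown digital clock and give a sufficient condition. Cassez and Grastien [CG13] expect a related question about prediction to be undecidable. Corollary 3.2 decides the underlying separation problem for periodic clocks.

Measuring the required precision by counters with copying is an idea from [AKY10]. We replace boundedness by an $\omega$-regular condition and recover a bound from a finite-state strategy. This device is taken from Bojańczyk [Boj15] and from Exibard, Filiot and Khalimov [EFK21]. The latter apply it to chains of data values, in games where only one player chooses data. Our rule for choosing wake-up times is Conway's simplest-number rule [Con76]. The new step is the elimination of the dense-time opponent.

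**Structure of the Paper.** Section 2 defines the problems and Section 3 states the results. Section 4 develops scheduling games, which do not refer to timed automata. Section 5 encodes a specification as a scheduling game and proves the correspondence. Section 6 completes the proofs.

## 2. Preliminaries

**Syntax.** A *guard* over a finite set $C$ of clocks is a conjunction of constraints $x\bowtie c$, where $x\in C$, ${\bowtie}\in\{<,\le,=,\ge,>\}$, and $c\in\mathbb N$ is written in binary. A *timed automaton* [AD94] is a tuple $A=(Q,\Sigma,C,q_0,E,\Omega)$. It has finitely many locations $Q$, an alphabet $\Sigma$, an initial location $q_0$, and priorities $\Omega:Q\to\mathbb N$. Each edge $(q,a,g,Y,q')\in E$ carries a letter $a$, a guard $g$, and a set $Y\subseteq C$ of clocks to be reset.

**Semantics.** A *timed word* is an infinite sequence $(a_1,t_1)(a_2,t_2)\cdots$ of letters and real times with $0\le t_1\le t_2\le\cdots$. A *run* over it is a path from $q_0$ labelled $a_1a_2\cdots$ whose $i$-th guard holds at time $t_i$. The value of a clock is the time elapsed since its last earlier reset, or since time $0$ if there is none. A run is accepting if the least priority it visits infinitely often is even.

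An automaton has *visible resets* if for each letter $a$ there is a set $Y_a$ such that every $a$-edge resets exactly $Y_a$. Event-recording automata [AFH99] are an example. It has *visible edges* if, in addition, every location has at most one outgoing edge for each letter.

**Digital controllers.** Let $\Sigma=I\uplus O$ be split into inputs and outputs, and let $\bot\notin\Sigma$ stand for idling. A *trace* is a sequence
$$\pi=u_0\,o_0\,u_1\,o_1\cdots,\qquad u_j\in I^*,\quad o_j\in O\cup\{\bot\}.$$
We call $u_jo_j$ its $j$-th *round*. A *schedule* is a sequence $s$ of reals $0=s_0<s_1<\cdots$, and we put $s_{-1}=0$. The *schedule of rate $k$* is $s_j=j/k$, and its elements are called *ticks*.

A *timing* of $\pi$ on $s$ is a timed word whose letters are those of $\pi$ other than $\bot$, in the same order. The letters of $u_j$ must have times in $[s_{j-1},s_j]$, and an output $o_j$ must have time $s_j$. An automaton *admits* $(\pi,s)$ if it accepts some timing of $\pi$ on $s$. A trace with finitely many letters from $\Sigma$ has no timing. This loses no generality, since one can provide a dummy input.

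A *controller* is a function $\sigma:(I^*)^+\to O\cup\{\bot\}$. Its traces are those with $o_j=\sigma(u_0,\dots,u_j)$ for all $j$. It is *finite-state* if it is computed by a finite automaton which reads the inputs and the ends of rounds.

A *specification* consists of one or two timed automata over $\Sigma$. A pair $(\pi,s)$ is *bad* if every automaton of the specification admits it. A controller is *correct at rate $k$* if none of its traces is bad on the schedule of rate $k$.

For control, one automaton suffices. It accepts the forbidden behaviours, and correctness says that none of them can occur. To model a timed game, one takes its edges as letters. A violated guard or a missed deadline is reported by an additional input, which is enabled exactly when the violation has occurred and leads to an accepting sink. The second automaton is needed only for the separation problem below.

**Problems.** We consider two questions.

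- *Sampled control.* Given a specification, are there $k\ge1$ and a controller which is correct at rate $k$?
- *Sampled separation.* Given two timed automata with arbitrary resets and possibly with silent edges, is there $k\ge1$ for which they have no common $k$-observation?

A *$k$-observation* is obtained by cutting an accepting run into consecutive finite blocks, the $j$-th taking place within $[s_{j-1},s_j]$ for the schedule of rate $k$, and recording the word of non-silent labels of each block. Telling faulty runs from fault-free ones is an instance of separation.

A rational period $p/q$ offers a subset of the ticks of the period $1/q$. Hence it is enough to consider periods $1/k$.

As an example, suppose that in each of the first $N$ time units the controller must act strictly inside a window which recurs with period $1$. After each action, the environment shrinks the window to the part before or the part after that action. The end points can be maintained by events repeated after exactly one time unit, so a fixed number of clocks suffices. The environment can always keep the part with fewer ticks, so the first window must contain at least $2^N-1$ of them. If the task never ends, a dense-time strategy succeeds and every digital controller fails.

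## 3. Results

**Theorem 3.1.** *The sampled control problem is decidable for specifications with visible resets. It is 2EXPTIME-complete, and it is EXPTIME-complete for specifications with visible edges. Both lower bounds hold for a single automaton.*

*If the answer is positive, one can compute a number $k_0$ and, for every $k\ge k_0$, a finite-state controller which is correct at rate $k$. The number $k_0$ is at most triply exponential in the size of the specification, and at most doubly exponential for visible edges.*

**Corollary 3.2.** *The sampled separation problem is decidable in exponential time.*

The assumptions on the resets and on the environment are both needed.

**Proposition 3.3.** *The sampled control problem is undecidable*

1. *for specifications with arbitrary resets, and*
2. *for specifications with visible resets, if inputs may occur only at ticks.*

The proof of Theorem 3.1 replaces the infinitely many games, one for each rate, by a single scheduling game. A controller which is correct at any rate yields a winning strategy in this game (Lemma 5.3). The game is $\omega$-regular, so it is then won by a finite-state strategy, say with $M$ states (Lemma 5.2). That strategy can be executed at rate $2^{2M}$ (Lemmas 4.2, 4.3 and 5.4).

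We use two standard facts.

- A nondeterministic Büchi automaton with $N$ states can be turned into a deterministic parity automaton with $2^{O(N\log N)}$ states and $O(N)$ priorities [Pit07].
- In a parity game of size $S$ with $d$ priorities, the winner and a positional winning strategy can be computed in time $S^{O(d)}$ [Zie98].

## 4. Scheduling Games

In this section we fix an alphabet $\Sigma=I\uplus O$, a finite set $C$, and sets $Y_a\subseteq C$ for $a\in\Sigma$.

### 4.1. Cells and Chains

**Registers.** There are registers $\mathbf 0,\mathbf 1,l,r$, and $l_x,r_x$ for each $x\in C$. They take values in $[0,1]$. Initially $\mathbf 1$ has value $1$ and all others have value $0$. We call $[l,r]$ the *current cell* and $[l_x,r_x]$ the *cell of $x$*. The *order type* of the registers is the total preorder given by their values.

**Plays.** A *play* is a trace with a *decision* $d_j\in\{\mathsf{old},\mathsf{new}\}$ at the end of each round:
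$$u_0\,(o_0,d_0)\,u_1\,(o_1,d_1)\cdots .$$
It is executed from left to right as follows.

- A letter $a\in\Sigma$ copies the current cell to the cell of each $x\in Y_a$. The symbol $\bot$ does nothing.
- For a decision, let $p$ be the value of $r$ if this is less than $1$, and let $p=0$ otherwise. Let $p^+$ be the least register value greater than $p$. If the decision is $\mathsf{new}$ and $[p,p^+]$ is not the cell of any $x\in C$, we choose a real $z\in(p,p^+)$ and set $(l,r):=(p,z)$. Otherwise we set $(l,r):=(p,p^+)$.

A *realization* of the play is a choice of all the numbers $z$.

**Lemma 4.1.** *At every step of a play, the order type is the same in all realizations, and no register value lies in the interior of a cell.*

*Proof.* The order type determines which registers hold $p$ and $p^+$, whether a number $z$ is chosen, and where $z$ falls in the order. The first claim follows by induction.

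The second claim holds initially and is preserved by copying a cell. After a decision, the current cell lies within $[p,p^+]$, so it has no register value in its interior. The only possible new value is $z$. If $z$ were interior to the cell of some $x$, the end points of that cell would be the consecutive old register values around $z$. The cell would then be $[p,p^+]$, which is excluded. ∎

Let $[l^j,r^j]$ be the current cell while the letters of round $j$ are executed. Let $N_j$ be the number of $i<j$ with $r^i=1$. By Lemma 4.1, $N_j$ depends only on the play. The *schedule of a realization* is $s_j=N_j+r^j$. The rule for $p$ gives
$$[s_{j-1},s_j]=N_j+[l^j,r^j]\qquad(j\ge0).\tag{1}$$

**Chains.** We regard the registers as holding *points*. There are two initial points, $0$ and $1$. Each choice of a number $z$ creates a further point, and all other assignments copy points. Distinct points held at the same time have distinct values. When $z$ is created, the points with values $p$ and $p^+$ are its *left parent* and *right parent*.

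A *chain* is a sequence of points in which either each point is the left parent of the next, or each point is the right parent of the next. Its length is its number of links. Chains depend only on the play. Their lengths can be maintained by two counters per register, using the increment and copy instructions of [AKY10].

**The game.** Let $\mathit{Bad}$ be a set of plays. In the *scheduling game* $G(\mathit{Bad})$, the environment repeatedly either appends an input letter or passes. After a pass, the controller appends a pair $(o,d)$. The controller loses if and only if there are infinitely many passes and the resulting play belongs to $\mathit{Bad}$ or has an infinite chain.

A *strategy of size $M$* is a deterministic automaton with $M$ states which reads the sequence built so far. Its state must determine both the controller's next move and the current order type.

### 4.2. Limiting Chains

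**Lemma 4.2.** *In the plays of a winning strategy of size $M$, every chain has length at most $M$.*

*Proof.* Suppose that $z_0,z_1,\dots,z_{M+1}$ is a chain in such a play. The points $z_1,\dots,z_{M+1}$ are created in this order, and each is held by $r$ just after its creation. For some $1\le i<i'$, the strategy is in the same state just after the creations of $z_i$ and $z_{i'}$.

Let the environment repeat forever the moves it made between these two moments. They include a pass, so the result is a play of the strategy. Every repetition starts in the same state and with the same order type, and therefore performs the same operations on the registers. In each repetition, the point held by $r$ at the start is thus joined to the point held by $r$ at the end by a chain of length $i'-i\ge1$. All these chains have the same direction. Together they form an infinite chain, so the strategy is not winning. ∎

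### 4.3. Limiting Precision

The *level* of a dyadic number $z\in[0,1]$ is the least $h\ge0$ such that $2^hz$ is an integer. Every non-empty open subinterval of $[0,1]$ contains a unique dyadic number of least level, because between two numbers of the same positive level there is one of smaller level.

The *dyadic realization* of a play always chooses this number for $z$. Each choice depends only on the past.

**Lemma 4.3.** *If all chains of a play have length at most $M$, then all values in its dyadic realization are multiples of $2^{-2M}$.*

*Proof.* Let $z$ be a created point, of level $h\ge1$. For $0\le i<h$, let $J_i$ be the closed interval between consecutive multiples of $2^{-i}$ which has $z$ in its interior.

Every point in the interior of $J_i$ has level greater than $i$. Both its parents lie in $J_i$. Otherwise an end point of $J_i$, whose level is at most $i$, would lie strictly between the parents, contradicting the choice of least level.

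Follow left parents from $z$ until the point $0$ is reached. The first point on this path outside the interior of $J_i$ lies in $J_i$, so its value is the left end point of $J_i$. In the same way, the path of right parents from $z$ to $1$ meets the right end point of every $J_i$.

Each $J_{i+1}$ is one half of $J_i$, so $J_0,\dots,J_{h-1}$ have $h+1$ distinct end points. The two paths therefore have at least $h+1$ links in total. Both are reversed chains, and hence $h+1\le2M$. ∎

## 5. Encoding of Specifications to Scheduling Games

Fix a specification with visible resets. If it has two automata, we take their clocks to be disjoint. Let $C$ be the set of all clocks, and let $Y_a$ be the set of all clocks reset by $a$.

In a realization, the cell of $x$ is the interval, taken modulo $1$, of the round in which $x$ was last reset. Before the first reset it is $[0,0]$, the interval of round $0$. The next lemma shows that the order of these cells is all that the automata can detect about the schedule.

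**Lemma 5.1.** *Let $\pi$ be the trace of a play, and let $s$ and $s'$ be the schedules of two realizations of that play. An automaton of the specification admits $(\pi,s)$ if and only if it admits $(\pi,s')$.*

*Proof.* Let $f$ be the increasing map which sends each $s_j$ to $s'_j$ and is affine in between. It turns a timing of $\pi$ on $s$ into a timing of $\pi$ on $s'$. We show that it preserves the truth of every constraint $x\bowtie c$ at every letter. The two timings then have the same runs, and the lemma follows by symmetry.

Consider a letter of round $j$ with time $t$. Let the last earlier reset of $x$ occur in round $i$ at time $t^*$. If there is none, take $i=0$ and $t^*=0$. By (1),
$$t=N_j+\alpha,\qquad t^*=N_i+\beta,$$
where $\alpha$ lies in the current cell and $\beta$ lies in the cell of $x$, both taken just before the letter is executed.

Let $g$ be the increasing bijection of $[0,1]$ which sends the register values at this moment in the first realization to those in the second, and is affine in between. By Lemma 4.1, $g$ exists and is affine on both cells. Therefore
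$$f(t)=N_j+g(\alpha),\qquad f(t^*)=N_i+g(\beta).$$

The truth of $x\bowtie c$ depends on the sign of $D+\alpha-\beta$, where $D=N_j-N_i-c$ is an integer.

- If $D=0$, this is the sign of $\alpha-\beta$.
- If $|D|\ge2$, it is the sign of $D$.
- If $D=1$, it is positive, except that it is zero when $\alpha=0$ and $\beta=1$. The case $D=-1$ is symmetric.

So the sign is determined by $D$ and the order type of $0,\alpha,\beta,1$. The map $g$ preserves this order type. ∎

**Construction.** By Lemma 5.1, we may say that an automaton admits a play without naming a realization. Let $\mathit{Bad}$ be the set of plays admitted by every automaton of the specification, and let $G=G(\mathit{Bad})$.

**Lemma 5.2.** *The winner of $G$ can be determined in doubly exponential time. If it is the controller, a winning strategy of doubly exponential size can be computed. For visible edges, both bounds are singly exponential.*

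*Proof.* We describe automata for the two ways of losing, and then solve the game.

*Admitted plays.* Let $A$ be an automaton of the specification, with largest constant $K$. We follow a realization, a timing and a run simultaneously. A configuration consists of a location, an *age* $n_x\in\{0,\dots,K+2\}$ for each clock of $A$, and the following real components in $[0,1]$:

- the register values;
- the position $\varphi_x$ of the last reset of $x$ within its time unit;
- a lower bound $\tau$ for the position of the next letter.

Initially the location is $q_0$, and the ages, the numbers $\varphi_x$ and $\tau$ are all $0$.

On a letter $a\in\Sigma$, we choose $\alpha\in[\tau,r]$, with $\alpha=r$ if $a$ is an output. We follow an $a$-edge whose guard holds for the clock values $n_x+\alpha-\varphi_x$. Then we set $\tau:=\alpha$, set $(n_x,\varphi_x):=(0,\alpha)$ for the clocks reset, and update the registers.

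On a decision, we first increment all ages if $r=1$, capping them at $K+2$. Then we update the registers and set $\tau:=l$. The cap does not affect any guard, since $\alpha-\varphi_x\ge-1$.

The automaton $A$ admits a play exactly if there is a sequence of configurations along it which follows infinitely many edges and satisfies the parity condition.

Now keep only the order type of the real components. This gives a finite graph of exponential size. As in Lemma 5.1, the truth of a guard depends only on the ages and on the order type extended by $\alpha$. Since the reals are dense, a position for $\alpha$ or $z$ which is available in one configuration is available in every configuration with the same order type. Hence every path in the graph lifts to a sequence of configurations. It follows that $\mathit{Bad}$ is recognized by a nondeterministic Büchi automaton of exponential size.

*Infinite chains.* A deterministic automaton of exponential size can annotate each step with the order type of the registers. On the annotated sequence, a Büchi automaton with $O(|C|+1)$ states recognizes the existence of an infinite chain. It guesses a direction and follows one point through the copies between registers. When this point becomes a parent in the chosen direction, the automaton may move on to the child. It must do so infinitely often.

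*Solving the game.* The sequences lost by the controller are therefore recognized by a Büchi automaton of exponential size. We determinize it and take the product with the automaton for order types. The result defines a parity game of doubly exponential size with exponentially many priorities. This game can be solved in doubly exponential time, and a positional winning strategy gives the required strategy in $G$.

*Visible edges.* In this case a prefix of the play determines the location, the ages and the order type of the registers. Given these, each step imposes a conjunction of constraints $v-v'\bowtie c$ with $c\in\mathbb Z$ on the real components and the newly chosen number. It then copies and forgets variables.

Sets defined by such conjunctions are closed under these operations: to eliminate a variable, combine each of its lower bounds with each of its upper bounds. So the tuples of real components reachable along a prefix form such a set, which we take to be empty if a required edge is missing. All components lie in $[0,1]$, so the constants $-1,0,1$ suffice, and there are only exponentially many such sets.

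Apply König's lemma to the finite graph above. It shows that $A$ admits a play if and only if this set never becomes empty and the unique path of edges is infinite and accepting.

A deterministic automaton of exponential size can thus annotate the play with order types, priorities and emptiness information. The lost sequences are then recognized by a Büchi automaton with polynomially many states which reads these annotations. We determinize only the latter automaton and take the product. The resulting parity game has exponential size and polynomially many priorities, so it can be solved in exponential time. ∎

**Correspondence between the specification and $G$.** The following two lemmas give the two directions.

**Lemma 5.3.** *If some controller is correct at some rate, then the controller wins $G$.*

*Proof.* Let $\sigma$ be correct at rate $k$. In $G$, we choose outputs according to $\sigma$ and maintain a realization with $s_j=j/k$. All register values will be multiples of $1/k$, and all cells will have length $0$ or $1/k$.

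If $p^+=p+1/k$, we decide $\mathsf{old}$. Otherwise $[p,p^+]$ is too long to be the cell of a clock. We then decide $\mathsf{new}$ and take $z=p+1/k$. Both choices preserve the invariant.

The resulting play is not in $\mathit{Bad}$, because $\sigma$ is correct at rate $k$. The values along a chain are strictly monotone multiples of $1/k$ in $[0,1]$, so all chains are finite. ∎

**Lemma 5.4.** *From a winning strategy of size $M$ in $G$ and any $k\ge2^{2M}$, one can construct a finite-state controller which is correct at rate $k$.*

*Proof.* Let $k_0=2^{2M}$. By Lemmas 4.2 and 4.3, the dyadic realization of any play of the strategy uses only multiples of $1/k_0$. Replace each value $i/k_0$ by $\lfloor ik/k_0\rfloor/k$. This map is strictly increasing and fixes $0$ and $1$, so we obtain another realization. Its schedule $s$ consists of ticks of rate $k$, and $s_{j+1}$ is known as soon as round $j$ has ended.

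The controller passes all inputs to the strategy. At a tick which belongs to $s$, it reports a pass, emits the output chosen by the strategy, and executes the decision. At every other tick it idles. It has to store only the state of the strategy, the register values and the number of ticks modulo $k$. Hence it is finite-state.

Let $\pi$ be a trace of this controller, and let $\pi'$ be the trace of the simulated play. Then $\pi'$ arises from $\pi$ by merging rounds across idle ticks. Every timing of $\pi$ on the schedule of rate $k$ is therefore a timing of $\pi'$ on $s$. If $\pi$ were bad at rate $k$, the simulated play would belong to $\mathit{Bad}$. This is impossible, since the strategy is winning. ∎

## 6. Decidability Proof

*Proof of Theorem 3.1, upper bounds.* By Lemma 5.3, a positive instance of the sampled control problem gives a game $G$ won by the controller. Conversely, if the controller wins $G$, then Lemma 5.2 provides a winning strategy of some size $M$. Lemma 5.4 turns it into a correct finite-state controller for every $k\ge k_0=2^{2M}$. The bounds on the running time and on $k_0$ follow from Lemma 5.2. ∎

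*Proof of Corollary 3.2.* Let $B_1,B_2$ be the given automata. We build a specification $A_1,A_2$ without outputs. Its inputs are the silent edges of either automaton, and the pairs $(e_1,e_2)$ of edges of $B_1$ and $B_2$ with the same non-silent label.

On a letter containing an edge of $B_i$, the automaton $A_i$ executes that edge, with its guard and resets. On a silent edge of the other automaton, it moves without guard or reset to a copy of its current location. The copies have an odd priority greater than all others. Thus an accepting run of $A_i$ contains infinitely many edges of $B_i$, and these form an accepting run of $B_i$. Both automata have visible edges.

A trace which is bad at rate $k$ yields accepting runs of $B_1$ and $B_2$ with a common $k$-observation. Conversely, given two such runs, interleave their $j$-th blocks so that the non-silent edges are paired, and take the result as $u_j$. Each $A_i$ admits this trace. Its own edges keep their times, and every other letter takes the time of its predecessor in the round, or $s_{j-1}$ if it has none.

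The only controller is the one which always idles. It is correct at rate $k$ exactly if there is no common $k$-observation, so Theorem 3.1 applies. ∎

### 6.1. Lower Bounds

**Visible edges.** A *countdown game* has finitely many states, transitions $(q,d,q')$ with positive integer weights $d$, an initial state, and an initial counter value $c\ge1$. Numbers are written in binary. In state $q$, player 1 chooses the weight $d$ of some outgoing transition, not exceeding the counter. Player 2 chooses a transition $(q,d,q')$, and the counter decreases by $d$. Player 1 wins if and only if the counter reaches $0$. Deciding the winner is EXPTIME-complete [JSL08].

We use three clocks $x,y,z$. The outputs are the weights, and they reset $z$. The inputs are the states, which reset $x$, and three letters $\mathsf{early},\mathsf{late},\mathsf{timeout}$, which reset nothing. The locations are the states, the pairs $(q,d)$, and a sink which loops on all letters. A run is accepting exactly if it reaches the sink. The other edges are as follows.

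- From $q$, the output $d$ leads to $(q,d)$ if $q$ has a transition of weight $d$, and to the sink otherwise.
- From $q$, the input $\mathsf{timeout}$ with guard $y>c$ leads to the sink.
- From $(q,d)$, for each transition $(q,d,q')$, the input $q'$ with guard $z=0\wedge x=d\wedge y<c$ leads to $q'$.
- From $(q,d)$, the input $\mathsf{early}$ with guard $z=0\wedge x<d$ and the input $\mathsf{late}$ with guard $z=0\wedge x>d$ lead to the sink.

Suppose that player 1 wins. At rate $1$, the controller emits each chosen weight $d$ exactly $d$ time units after its previous output, or after time $0$ for the first move. A valid reply has $z=0$, so it is seen at the next tick. If no such reply arrives, the controller idles. No edge to the sink is ever enabled, and after the last move we have $y=c$ and no run can continue. So the controller is correct.

Suppose that player 2 wins. At any rate, the environment answers each output immediately, with the winning reply or with $\mathsf{early}$ or $\mathsf{late}$. No legal move ends at time $c$, so such an answer always exists. If the sink has not been reached by time $c$, the environment sends $\mathsf{timeout}$ at the next tick. It then sends inputs forever, and the trace is bad.

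**Visible resets.** Alternating exponential space equals 2EXPTIME [CKS81]. Fix an alternating machine and an input on which it uses $2^n$ cells. We may assume that every computation reaches a verdict and then repeats its last configuration.

First consider a game in which the controller and the environment alternately choose letters. The controller writes successive configurations, giving each cell as its $n$-bit address followed by its content. Between two configurations, the next transition is selected by the controller at existential states and by the environment at universal states.

Errors are detected by a nondeterministic finite automaton $D$ of polynomial size. Each transition of $D$ reads one letter from each player and may test one bit of a fixed *secret* in $\{0,1\}^n$. By the usual local checks, $D$ accepts when it finds a format error, a wrong address, a wrong initial configuration or a rejecting state. It also accepts if the cell whose address equals the secret does not follow from its neighbourhood in the previous configuration. It recognizes this address one bit at a time. Hence the machine accepts if and only if the controller has a single strategy which prevents acceptance by $D$ for all secrets.

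We hide the secret in the timing of additional inputs $e_0,\dots,e_n$. The input $e_i$ resets a clock $x_i$, and outputs reset a clock $z$. The timed automaton expects a sequence of blocks. Each block is an output with $z=1$, followed by $e_0\cdots e_n$ and a letter of the environment, all with $z<1$.

Bit $i$ of the secret is $1$ if $x_{i-1}>0$ when $e_i$ is read. From the second block on, $e_i$ has the guard $x_i=1$, so the secret never changes. In each block, the automaton guesses one transition of $D$ and verifies its letters and its test. It enters an accepting sink in three cases:

- $D$ accepts;
- an output occurs with $z\ne1$;
- it is waiting for an output and reads an input $\mathsf{timeout}$ with $z>1$.

There are no other edges, and the resets are visible.

A winning strategy in the letter game gives a controller which is correct at rate $1$. Conversely, let a controller be correct at rate $k$. The environment can send all inputs of a block within time $1/(2k)$ after the output. They then fall into one round, and the trace is the same for all secrets. On these traces the controller must produce outputs exactly at the positive integer times. It therefore defines a strategy in the letter game, and this strategy prevents acceptance for every secret. This completes the proof of Theorem 3.1. ∎

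### 6.2. Undecidable Variants

*Proof of Proposition 3.3.* (1) The argument follows the treatment of sampled universality in [AKY07]. It is undecidable whether a timed automaton $B$ accepts all finite timed words with strictly increasing times [AD94, AM04]. If $B$ rejects such a word, it rejects one with rational times, because the fractional parts can be moved to rationals without changing their order or which of them are zero.

Take as outputs the letters of $B$ and a letter $\mathsf{end}$, and provide one dummy input. Forbid the behaviours in which $\mathsf{end}$ never occurs, or in which $B$ accepts the timed outputs before the first $\mathsf{end}$. A rejected word with rational times can be emitted at a suitable rate. Conversely, a correct controller which receives one input per round emits a rejected word. So a correct controller exists for some rate if and only if $B$ is not universal.

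(2) Forbid the behaviours in which there is no output at time $0$, there are only finitely many outputs, or an input lies strictly between two consecutive outputs in time. If inputs occur only at ticks, a controller which acts at every tick avoids all of these. Conversely, on the trace with one input per round, a correct controller must act at every tick. The automaton can thus identify the next tick, and we can encode counters as multiples of the period, as in [CHR02].

Given a deterministic two-counter machine, require the outputs in $[i,i+1)$ to describe its $i$-th configuration. The output at time $i$ carries the control state. For each counter, exactly one output carries its mark, and a mark at time $i+v/k$ stands for the value $v$.

Outputs which carry a control state reset a clock, which checks that they are one time unit apart. Each mark resets one of two clocks, alternating between time units as indicated in the letter. The automaton can therefore find the output exactly one time unit after the previous mark. The new mark must lie in the same time unit as that output. It must be on that output if the counter is unchanged, on the next output for an increment, and on the preceding output for a decrement. A counter is zero if its mark coincides with the control state.

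Forbid all behaviours which violate these rules before the halting state, or which never reach it. This is a specification with visible resets. If the machine halts, any rate greater than all its counter values admits a correct controller. Conversely, a correct controller describes a halting computation on the trace with one input per round. ∎

## 7. Conclusions

For timed specifications with visible resets, one can decide whether any sampling rate allows a correct digital controller, and compute such a rate and a finite-state controller. When the controller is told the edges taken, the problem is EXPTIME-complete, like the solution of timed games in dense time. Keeping the environment in dense time is what makes this possible. A dense environment gains nothing from a finer grid, whereas a sampled one can expose skipped ticks and so lets the specification count them.

Our model assumes an exact digital clock whose period divides the time unit of the specification. The proof does not cover drifting clocks or irrational periods, whose ticks do not recur at fixed fractional parts. We also do not know whether the triply exponential bound on the rate is attained when locations are hidden.
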